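\documentclass{article}
\usepackage[letterpaper,margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cx}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dih}[1]{\mathcal{D}_{#1}}
\newcommand{\cyc}[1]{\mathcal{C}_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Frequency Marching Without Signs: A Short Proof of Orbit Recovery in Dihedral and Projected Multireference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{dihedral multireference alignment (MRA)}, an unknown vector is seen through noisy copies that have been randomly shifted and reversed. In \emph{projected MRA}, each shifted copy is folded in half before it is seen. Weicht and Wein showed that in both models the orbit of a generic signal can be computed from the third moment in polynomial time, provided that the length is a power of two and a certain symbolic matrix has full rank. We give a short, elementary proof that needs neither assumption. Earlier approaches to frequency marching in these models read each moment entry as a cosine, and then have to decide the sign of an angle. We read it as an inner product in the plane. Two inner products determine a Fourier coefficient, so every step is a $2\times2$ linear solve. Just one of the required inner products is missing from the data, and it is supplied by the formula for the diagonal of a cyclic quadrilateral.
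\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{multireference alignment (MRA)} problem~\cite{BCSZ14,PWB19} and its variants concern observations
\[
    y_m = P(g_m\cdot x)+\sigma\xi_m,\qquad m=1,\dots,N,
\]
in which
\begin{itemize}
    \item $x\in\Rl^n$ is the unknown signal, with entries indexed modulo $n$;
    \item the $g_m$ are independent uniform elements of a finite group $G$ acting on $\Rl^n$;
    \item $P$ is a known linear map;
    \item the $\xi_m$ are independent standard Gaussian vectors, and $\sigma>0$ sets the size of the noise.
\end{itemize}
Define the shifts and the reversal by $(R_\ell x)[j]=x[j-\ell]$ and $(Jx)[j]=x[-1-j]$. They give the cyclic group $\cyc{n}=\{R_\ell\}$ and the dihedral group $\dih{n}=\{R_\ell,JR_\ell\}$. Basic MRA has $G=\cyc{n}$ and $P=I$. We treat two harder variants, both motivated by cryogenic electron microscopy.

\emph{Dihedral MRA} (dMRA)~\cite{BELS22,EK24} has $G=\dih{n}$ and $P=I$. \emph{Projected MRA} (pMRA), introduced in~\cite{BBK23} and taken here in the form of~\cite{WW26}, has $n=2d$, $G=\cyc{n}$, and $P=\Pi$, where
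\[
    (\Pi v)[j]=v[j]+v[2d-1-j],\qquad j=0,\dots,d-1.
\]
Every $\Pi R_\ell$ annihilates the alternating vector, so in pMRA the signal is assumed to lie in
\[
    V_{2d}:=\Rl^{2d}\cap\mathrm{span}(1,-1,\dots,1,-1)^\perp .
\]
In both models the task is to find some element of the $\dih{n}$-orbit of $x$.

\paragraph{Method of moments.}
When $\sigma$ is large, the individual $g_m$ cannot be estimated, but the tensor
\[
    T^{(3)}_{G,P}(x):=\Ex_{g\sim\mathrm{Unif}(G)}\big[(P(g\cdot x))^{\otimes 3}\big]
\]
can be, from on the order of $\sigma^6$ samples~\cite{BBK23}. We drop $P$ from the notation when $P=I$. Following~\cite{WW26}, we take this tensor to be known exactly and work in exact arithmetic, with extraction of roots allowed.

\paragraph{Known algorithms.}
In basic MRA, the third moment lists the products $z_az_b\overline{z_{a+b}}$ of Fourier coefficients of $x$, and \emph{frequency marching} finds the coefficients one after another~\cite{BBM18}. In dMRA and pMRA only the real parts of these products survive. Each of them fixes a combination of three phases up to sign. Edidin and Katz~\cite{EK24} proved that the signs are generically determined up to a global reflection, but their argument leaves an exponential search.

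Two efficient methods are known. Weicht and Wein~\cite{WW26} recover the even frequencies recursively, and then obtain the odd ones by finding a rank-one matrix in a linear space. Their guarantee requires $n$ to be a power of two, and it is conditional on a rank conjecture. Balanov, Katz, Bendory, and Edidin~\cite{BKBE26}, in the work closest to ours, treat a projected model of odd length. They attach a sign variable to each link in a chain of cosines, and prune the sign patterns sequentially using a second family of cosines. This requires a genericity assumption under which every incorrect pattern is rejected.

\paragraph{Our contributions.}
We prove both main theorems of~\cite{WW26}, without the rank hypothesis and without the restriction to powers of two.

\begin{definition}\label{def:generic}
    Let $V$ be a real vector space. A statement holds for \emph{generic} $x\in V$ if it holds outside the zero set of some polynomial that is not identically zero on $V$.
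\end{definition}

\begin{theorem}[Dihedral MRA]\label{thm:dMRA}
    Let $n\ge 6$. There is a polynomial-time algorithm that, for generic $x\in\Rl^n$, computes an element of the $\dih{n}$-orbit of $x$ from $T^{(3)}_{\dih{n}}(x)$.
\end{theorem}

\begin{theorem}[Projected MRA]\label{thm:pMRA}
    Let $d\ge 5$. There is a polynomial-time algorithm that, for generic $x\in V_{2d}$, computes an element of the $\dih{2d}$-orbit of $x$ from $T^{(3)}_{\cyc{2d},\Pi}(x)$.
\end{theorem}

The theorems of~\cite{WW26} concern the cases $n=8,16,32,\dots$ and $d=8,16,32,\dots$, respectively. Here a single algorithm handles both models, and also the odd-length model of~\cite{BKBE26} (Remark~\ref{rem:odd}).

The idea is to view $\re(z_az_b\overline{z_{a+b}})$ as the inner product of the plane vectors $z_az_b$ and $z_{a+b}$. Every $k\ge4$ splits as a sum of two positive integers in at least two ways, so $z_k$ solves a $2\times 2$ real linear system whose matrix involves only lower frequencies. The phases of $z_1$ and $z_2$ can be fixed using rotation and reflection. That leaves $z_3$, for which one equation is missing, and a classical identity provides it. The algorithm therefore has no sign variables and never branches, so there are no incorrect candidates to exclude. Genericity is needed only to keep an explicit list of denominators from vanishing.

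\paragraph{Related work.}
Several ingredients have precedents. Solving a linear system at each frequency is the method of~\cite{BBK23} for $\mathrm{SO}(3)$, and Liu and Moitra~\cite{LM21} introduced the variant that draws only on much lower frequencies. In optics, Peard, Ayyer, and Chapman~\cite{PAC22} use several splittings of one frequency to choose between its candidate phases. The plan of first recovering the signal up to a continuous rotation comes from~\cite{EK24}. The dependence among the four triples in frequencies $1,2,3,4$, which we turn into a closed formula, also appears there. That projection preserves the dihedral invariants was shown in~\cite{BKBE26} for odd length and in~\cite{WW26} for length $16$. Our proofs do not rely on any of these results.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up notation and two facts of plane geometry. Section~\ref{sec:invariants} extracts the same invariants from both models. The algorithm is stated in Section~\ref{sec:method} and analyzed in Section~\ref{sec:analysis}. Section~\ref{sec:together} deduces the theorems, and Section~\ref{sec:future} lists open questions.

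\section{Preliminaries}\label{sec:prelim}

\paragraph{Fourier coefficients.}
Let $\omega=e^{2\pi i/n}$ and $\hat v[k]=\sum_{j=0}^{n-1}v[j]\,\omega^{-jk}$. For the signal $x$ and any integer $k$, write $z_k=\hat x[k]$. Then $z_{k+n}=z_k$ and $z_{-k}=\overline{z_k}$, and every sequence with these two properties comes from a unique real signal. The space $V_{2d}$ is defined by $z_d=0$. The group acts by
\begin{equation}\label{eq:action}
    \widehat{R_\ell x}[k]=\omega^{-\ell k}z_k,\qquad \widehat{Jx}[k]=\omega^{k}\,\overline{z_k}.
\end{equation}
In particular, $R_1J$ conjugates every coefficient.

\paragraph{Plane geometry.}
We regard $\Cx$ as the Euclidean plane, with inner product $\ip{p}{q}=\re(p\bar q)$.

\begin{lemma}[Two inner products determine a vector]\label{lem:solve}
    Let $p,q,w\in\Cx$ with $\im(p\bar q)\ne0$. If $A=\ip{w}{p}$ and $B=\ip{w}{q}$, then
    \[
        w=S(p,A;\,q,B):=\frac{i\,(Aq-Bp)}{\im(p\bar q)}.
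    \]
\end{lemma}
\begin{proof}
    We have $2(Aq-Bp)=(w\bar p+\bar wp)q-(w\bar q+\bar wq)p=-2i\im(p\bar q)\,w$.
\end{proof}

The next lemma is a form of the classical expression for a diagonal of a cyclic quadrilateral in terms of its sides.

\begin{lemma}[Cyclic quadrilateral]\label{lem:quad}
    Let $p,q,s,s'$ be unit complex numbers, and put $A=\ip{p}{s}$, $B=\ip{q}{s}$, $A'=\ip{p}{s'}$, $B'=\ip{q}{s'}$. If $AB\ne A'B'$, then
    \[
        \ip{p}{q}=\frac{A^2+B^2-A'^2-B'^2}{2(AB-A'B')}.
    \]
\end{lemma}
\begin{proof}
    Let $t=\ip{p}{q}$. The plane vectors $p,q,s$ are linearly dependent, so their Gram determinant vanishes: $1-t^2-A^2-B^2+2ABt=0$. The same equation holds with $A',B'$ in place of $A,B$. Subtract the two equations and solve for $t$.
\end{proof}

\section{Invariants of the dMRA and pMRA Models}\label{sec:invariants}

For integers $a,b$, define
\[
    \beta(a,b):=\re(z_az_b\overline{z_{a+b}})=\ip{z_az_b}{z_{a+b}}.
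\]

\begin{proposition}\label{prop:invariants}
    All the numbers $\beta(a,b)$ can be computed in polynomial time from $T^{(3)}_{\dih{n}}(x)$. If $n=2d$ and $x\in V_{2d}$, they can also be computed in polynomial time from $T^{(3)}_{\cyc{2d},\Pi}(x)$.
\end{proposition}
\begin{proof}
    For a random vector $v\in\Rl^n$, a Fourier transform along each mode of $\Ex[v^{\otimes3}]$ gives the numbers $\Ex\big[\hat v[a]\hat v[b]\hat v[c]\big]$. We use those with $c=-a-b$.

    \emph{Dihedral MRA.} By~\eqref{eq:action}, the product $\hat v[a]\hat v[b]\hat v[c]$ equals $z_az_bz_c$ when $v=R_\ell x$, and equals its conjugate when $v=JR_\ell x$. Its mean is therefore $\beta(a,b)$.

    \emph{Projected MRA.} Let $h=R_\ell x+JR_\ell x$ with $\ell$ uniform. This vector is $\Pi R_\ell x$ followed by its own reversal, so every entry of $\Ex[h^{\otimes3}]$ is an entry of the given tensor. By~\eqref{eq:action}, $\hat h[k]=\omega^{-\ell k}z_k+\omega^{(\ell+1)k}\overline{z_k}$. Multiplying out and using $a+b+c=0$ gives
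    \begin{equation}\label{eq:expand}
        \hat h[a]\hat h[b]\hat h[c]=2\re\Big(z_az_bz_c+\omega^{(2\ell+1)a}\,\overline{z_a}z_bz_c+\omega^{(2\ell+1)b}\,z_a\overline{z_b}z_c+\omega^{(2\ell+1)c}\,z_az_b\overline{z_c}\Big).
    \end{equation}
    The second term averages to zero over $\ell$ unless $2a\equiv0\pmod n$. If $a\equiv d$, it vanishes because $z_d=0$. If $a\equiv0$, it equals the first term. The last two terms behave in the same way. So the mean of~\eqref{eq:expand} is $2(1+\nu)\beta(a,b)$, where $\nu$ counts how many of $a,b,c$ are $0$ modulo $n$.
\end{proof}

\section{Method for Recovery}\label{sec:method}

Let $n\ge6$, and let $K=\lfloor n/2\rfloor+1\ge 4$ be the first frequency beyond $n/2$. For $4\le k\le K$ we use the two splittings $k=a+b=(a-1)+(b+1)$, where $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$. These indices satisfy
\begin{equation}\label{eq:indices}
    1\le a-1<a\le b<b+1\le k-1\le n/2.
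\end{equation}

\begin{framed}
\noindent\textbf{Algorithm 1.} \emph{Input:} the numbers $\beta(a,b)$. \emph{Output:} a vector $x'\in\Rl^n$.
\begin{enumerate}
    \item \emph{Normalize.} Let $w_0$ be the real cube root of $\beta(0,0)$, and let $r_k=\sqrt{\beta(0,k)/w_0}$ for $1\le k\le4$. For $a,b\ge1$ with $a+b\le4$, let $\alpha_{ab}=\beta(a,b)/(r_ar_br_{a+b})$.
    \item \emph{Start.} Compute
    \[
        u=\alpha_{11}+i\sqrt{1-\alpha_{11}^2},\qquad
        t=\frac{\alpha_{11}^2+\alpha_{12}^2-\alpha_{22}^2-\alpha_{13}^2}{2(\alpha_{11}\alpha_{12}-\alpha_{22}\alpha_{13})},
    \]
    and set $w_1=r_1$, $\;w_2=r_2u$, $\;w_3=r_3\,S(u,\alpha_{12};\,u^2,t)$.
    \item \emph{March.} For $k=4,\dots,K$, with $a=\lfloor k/2\rfloor$ and $b=\lceil k/2\rceil$, set
    \[
        w_k=S\big(w_aw_b,\ \beta(a,b);\ \ w_{a-1}w_{b+1},\ \beta(a-1,b+1)\big).
    \]
    \item \emph{Align.} Let $\mu$ be any $n$-th root of $w_Kw_{n-K}/|w_K|^2$. Return the real vector $x'$ with $\widehat{x'}[k]=\mu^{-k}w_k$ for $0\le k\le n/2$.
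\end{enumerate}
\end{framed}

\begin{definition}\label{def:nondeg}
    A signal $x$ is \emph{non-degenerate} if each of the following real polynomials is non-zero at $x$:
    \begin{gather*}
        z_0,\qquad |z_K|^2,\qquad \im(\overline{z_1}^{\,2}z_2),\qquad
        Q:=|z_4|^2\beta(1,1)\beta(1,2)-|z_1|^2\beta(2,2)\beta(1,3),\\
        \Delta_k:=\im\big(z_az_b\,\overline{z_{a-1}z_{b+1}}\big)\qquad\text{for } 4\le k\le K,\quad a=\lfloor k/2\rfloor,\quad b=\lceil k/2\rceil.
    \end{gather*}
\end{definition}

\section{Analysis of the Method}\label{sec:analysis}

\begin{proposition}[Correctness]\label{prop:correct}
    If $x$ is non-degenerate, Algorithm~1 returns an element of the $\dih{n}$-orbit of $x$.
\end{proposition}
\begin{proof}
    Replacing $x$ by $R_1Jx$ conjugates every $z_k$. This preserves the orbit, the input $\beta$, and non-degeneracy, so we may assume $\im(\overline{z_1}^{\,2}z_2)>0$. Also $z_1,z_2,z_3,z_4$ are non-zero, since $Q$ vanishes if any one of them does. Put $\lambda=\overline{z_1}/|z_1|$. We claim that
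    \begin{equation}\label{eq:claim}
        w_k=\lambda^kz_k\qquad\text{for }0\le k\le K.
    \end{equation}

    \emph{Step 1.} Since $\beta(0,k)=z_0|z_k|^2$ and $z_0\neq0$, we get $w_0=z_0$ and $r_k=|z_k|$. The unit numbers $u_k=\lambda^kz_k/r_k$, for $1\le k\le 4$, satisfy $u_1=1$, $\im u_2>0$, and $\alpha_{ab}=\ip{u_au_b}{u_{a+b}}$.

    \emph{Step 2.} We have $\re u_2=\alpha_{11}$, so $u=u_2$. The four unit numbers $u_2^2,u_3,u_2,u_4$ have inner products
    \[
        \ip{u_2^2}{u_2}=\alpha_{11},\qquad \ip{u_3}{u_2}=\alpha_{12},\qquad \ip{u_2^2}{u_4}=\alpha_{22},\qquad \ip{u_3}{u_4}=\alpha_{13},
    \]
    and $\alpha_{11}\alpha_{12}-\alpha_{22}\alpha_{13}=Q/(r_1^3r_2^2r_3r_4^2)\ne0$. Lemma~\ref{lem:quad} gives $t=\ip{u_2^2}{u_3}$. Since $\im(u\,\overline{u^2})=-\im u\ne0$, Lemma~\ref{lem:solve} gives $S(u,\alpha_{12};u^2,t)=u_3$. This proves~\eqref{eq:claim} for $k\le3$.

    \emph{Step 3.} Let $4\le k\le K$ and suppose that~\eqref{eq:claim} holds below $k$. By~\eqref{eq:indices},
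    \[
        p:=w_aw_b=\lambda^kz_az_b,\qquad q:=w_{a-1}w_{b+1}=\lambda^kz_{a-1}z_{b+1}.
    \]
    As $|\lambda|=1$, we have $\ip{\lambda^kz_k}{p}=\beta(a,b)$, $\ip{\lambda^kz_k}{q}=\beta(a-1,b+1)$, and $\im(p\bar q)=\Delta_k\ne0$. Lemma~\ref{lem:solve} gives $w_k=\lambda^kz_k$, which completes the induction.

    \emph{Step 4.} Since $0\le n-K<K$ and $z_{n-K}=\overline{z_K}\ne0$, the claim gives $w_Kw_{n-K}/|w_K|^2=\lambda^n$. Hence $\mu=\lambda\omega^\ell$ for some integer $\ell$, and $\mu^{-k}w_k=\omega^{-\ell k}z_k$. By~\eqref{eq:action}, the output is $R_\ell x$.
\end{proof}

\begin{proposition}[Genericity]\label{prop:generic}
    Generic $x\in\Rl^n$ is non-degenerate if $n\ge6$, and generic $x\in V_{2d}$ is non-degenerate if $d\ge5$.
\end{proposition}
\begin{proof}
    A product of non-zero polynomials is non-zero, so it suffices to find, for each polynomial in Definition~\ref{def:nondeg}, one signal at which it does not vanish. For $1\le j<n/2$, let $x^{(j)}$ be the real signal with $z_{\pm j}=e^{\pm i\pi/4}$ and all other Fourier coefficients equal to $1$.

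    At $x^{(1)}$ we have $z_2=z_3=z_4=1$, because $n\ge6$. So the first four polynomials take the values $1$, $1$, $-1$, and $-1/\sqrt2$. At $x^{(a-1)}$ we have $z_a=z_b=z_{b+1}=1$ by~\eqref{eq:indices}, so $\Delta_k=-1/\sqrt2$.

    Now let $n=2d$ with $d\ge5$. None of the polynomials involves $z_d$: the first four use only the indices $0,\dots,4$ and $d+1$, and the indices in $\Delta_k$ lie between $1$ and $\lceil (d+1)/2\rceil+1\le d-1$. Resetting $z_d$ to $0$ thus moves each test signal into $V_{2d}$ without changing the values above.
\end{proof}

\section{Putting it Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:dMRA} and~\ref{thm:pMRA}]
    Compute $\beta$ from the given moment by Proposition~\ref{prop:invariants}, and run Algorithm~1. A generic signal is non-degenerate by Proposition~\ref{prop:generic}, so the output lies in its dihedral orbit by Proposition~\ref{prop:correct}. Apart from the Fourier transforms at the beginning and the end, Algorithm~1 uses $O(n)$ arithmetic operations and a constant number of root extractions. The total time is polynomial in $n$.
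\end{proof}

\begin{remark}[Odd length]\label{rem:odd}
    In the model of~\cite{BKBE26}, $n\ge7$ is odd, the noiseless observation consists of $h[j]=v[j]+v[-j]$ for $1\le j<n/2$ with $v=R_\ell x$, and the first three moments are given. The first moment gives $z_0$. The remaining entries of $h$ are then known affine functions of the observation, since $h[-j]=h[j]$ and $\sum_{j=0}^{n-1}h[j]=2z_0$. So $\Ex[h^{\otimes3}]$ can be computed. Identity~\eqref{eq:expand} holds with $2\ell$ in place of $2\ell+1$, and now $2a\equiv0$ forces $a\equiv0$. We again obtain $\beta$, and Algorithm~1 recovers the orbit of a generic signal.
\end{remark}

\section{Future Directions}\label{sec:future}

\paragraph{Stability.}
Our results concern exact moments. Each $w_k$ in Step~3 is computed from frequencies near $k/2$, so an error passes through only $O(\log n)$ linear solves. Using all splittings of $k$ in a least-squares fit may improve the conditioning further. We have not analyzed how the resulting sample complexity depends on $n$.

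\paragraph{The rank conjectures.}
Our argument avoids the symbolic matrices of~\cite{WW26}, and does not decide whether they have full rank. That question is no longer needed for orbit recovery, but it remains relevant to the problem of finding rank-one matrices in a subspace.

\end{document}
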